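\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\var}{\operatorname{var}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\reach}{\operatorname{reach}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\elim}{\operatorname*{ess\,lim}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\K{\mathcal{K}}
\def\T{\mathcal{T}}
\def\cL{\mathcal{L}}
\def\cH{\mathcal{H}}
\def\bff{\mathbf{f}}
\def\bfr{\mathbf{r}}
\def\1{\mathbf{1}}
\def\ep{\varepsilon}
\def\s{\sigma}
\def\<{\langle}
\def\>{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Mean fractal curvatures without curvature bounds]{Mean fractal curvatures of random self-similar code tree fractals without curvature bounds}
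\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the average mean fractal curvatures of order $k\ge d-3$ exist for all random self-similar code tree fractals in $\R^d$ with the uniform strong open set condition. No assumption on the parallel sets is needed. In the plane and in three-space this covers all orders, and in particular every deterministic self-similar set with the open set condition. The proof rests on an inequality for arbitrary compact sets, which bounds the curvature of the parallel sets, integrated over the radius, by a parallel volume. The range of orders is optimal: for each $k\le d-4$ we give a self-similar set for which the average limit does not exist.
\end{abstract}

\maketitle

\section{Introduction}

For a compact set $F\subset\R^d$, let $F(r)$ be its closed $r$-parallel set and $C_k(F(r))$ the total Lipschitz-Killing curvature of order $k$ of $F(r)$. Thus $C_d$ is the volume, $2C_{d-1}$ the surface area and $C_0$ the Euler characteristic. The \emph{mean fractal curvatures} of a random self-similar set $F$ with scaling exponent $D$ are the limits
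\begin{equation}\label{eq:limits}
\elim_{r\to0}r^{D-k}\,\E C_k(F(r))\qquad\text{or}\qquad
\lim_{\delta\to0}\frac1{|\ln\delta|}\int_\delta^1r^{D-k}\,\E C_k(F(r))\,\frac{dr}r .
\end{equation}

For $k=d$ and $k=d-1$, open set conditions suffice for a limit theory, see \cite{Ga00,RW10,RWZ25}. For $k\le d-2$, all existence theorems known to us make assumptions on the parallel sets. They are polyconvex in \cite{Wi08}, and they satisfy a regularity condition and a curvature bound in \cite{Za11,WZ13,RWZ23}. The most general random model is that of Rataj, Winter and Z\"ahle \cite{RWZ25}, which contains random recursive, homogeneous and $V$-variable fractals. For $k\le d-2$, their main result \cite[Theorem~5.2]{RWZ25} assumes that almost surely
\begin{itemize}
\item[(i)] almost every $r>0$ is a regular value of the distance function of $F$,
\item[(ii)] for almost every $r>0$, the $k$-th curvature measure of $F(r)$ has variation at most $cr^k$ on the intersection of the $r$-parallel sets of any two construction cells of size about $r$.
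\end{itemize}
Condition (i) always holds for $d\le3$ \cite{Fu85}. Condition (ii) involves all scales and is hard to check. As Wust and Rataj observed, such a bound fails already for the planar Cantor dust, see \cite{Wi11}. For deterministic sets and average limits, Rataj and Z\"ahle \cite{RZ12} replaced it by an integrability condition, which they verified for the Cantor dust and the Menger sponge.

In this paper we determine the orders for which no such hypothesis is needed. For $d-3\le k\le d-1$ we show that
\begin{equation}\label{eq:ineq}
\int_0^b r^{d-1-k}\,C_k^{\var}(A(r),G)\,dr\le c_d\,\cL^d\big(A(b)\cap G(b)\big)
\end{equation}
for \emph{every} compact set $A$, every open set $G$ and every $b>0$. We deduce that, for $k\ge d-3$, the average limit and the lattice limit in \cite[Theorem~5.2]{RWZ25} exist without (i) and (ii). In the non-lattice case we obtain convergence in $L^1$ on the logarithmic scale, and we show that the essential limit can fail. We also drop the uniform bounds on the contraction ratios used in \cite{RWZ25}. For every $k\le d-4$, both \eqref{eq:ineq} and the unconditional limit theorem are false. If $d\ge4$ and the radius is critical, we use the curvature of the regular part of the boundary. We do not decide the conjecture that (i) holds for all self-similar sets with the open set condition, cf.\ \cite{Wi11}.

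The closest predecessor of \eqref{eq:ineq} is planar. Guillaume \cite{Gu26} bounds the number of holes of planar parallel sets, integrated over the radius, building on work of Fiala, Hartman and Sz.-Nagy. The positive part of the planar curvature is bounded in \cite[Section~4]{RZ12}. We know of no earlier bound of this kind for the order $d-3$, which includes the Euler characteristic in $\R^3$. Our proof approximates by finite unions of balls, as is done for curvature measures in \cite{CCLT09}, and uses Minty's parametrization of monotone maps \cite{Mi62}. The renewal scheme and the idea of the boundary estimate come from \cite{Ga00,Za11,RWZ25}.

Section~\ref{sec:prelim} collects the facts on curvature measures, and Section~\ref{sec:model} describes the random model. The counterexamples are given in Section~\ref{sec:ex}. The main results, Theorems~\ref{thm:ineq}, \ref{thm:main} and \ref{thm:local}, are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}.

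\section{Preliminaries}\label{sec:prelim}

For $A\subset\R^d$ let $d_A$ be the distance function, $A(r):=\{d_A\le r\}$, and $|A|$ the diameter. The space $\K$ of nonempty compact sets carries the Hausdorff metric. The letter $c$ stands for constants that may change from line to line.

\subsection*{Curvature measures}
Let $X\subset\R^d$ be a closed set of positive reach with nearest point map $\pi_X$. Federer's curvature measures $C_k(X,\cdot)$ are determined by the Steiner formula
\begin{equation}\label{eq:steiner}
\cL^d\{w:0<d_X(w)\le\ep,\ \pi_X(w)\in E\}=\sum_{k=0}^{d-1}\omega_{d-k}\,\ep^{d-k}\,C_k(X,E).
\end{equation}
Here $0<\ep<\reach X$, $E$ is a bounded Borel set, and $\omega_j$ is the volume of the unit ball of $\R^j$. These measures live on $\partial X$ and are locally determined, motion covariant and homogeneous of degree $k$. If $\inf_n\reach X_n>0$ and $d_{X_n}\to d_X$ locally uniformly, then $C_k(X_n,\cdot)\to C_k(X,\cdot)$ against continuous functions with compact support \cite[Theorem~5.9]{Fe59}.

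\subsection*{Regular points of the distance function}
For $A\in\K$ let $\Pi_A(x)$ be the set of points of $A$ nearest to $x$. The map $(A,x)\mapsto\Pi_A(x)$ is upper semicontinuous. The set of \emph{regular points} is
$$\Omega_A:=\{x:x\notin\conv\Pi_A(x)\},$$
and $\{(A,x):x\in\Omega_A\}$ is open. A radius $r>0$ is \emph{regular} if $\{d_A=r\}\subset\Omega_A$, and \emph{critical} otherwise. Put $X_r(A):=\{d_A\ge r\}$. The next three lemmas are variants of known facts, cf.\ \cite{Fu85,CCLT09}. We prove them in the form needed here.

\begin{lem}\label{lem:reach}
Suppose that $|x-y|\ge\lambda>0$ whenever $d_A(x)=r$ and $y\in\conv\Pi_A(x)$. Then $X:=X_r(A)$ is the closure of $\{d_A>r\}$, and $\reach X\ge\lambda$. The points $w$ with $0<d_X(w)<\lambda$ are exactly the points
$$w=x+t(y-x),\qquad d_A(x)=r,\quad y\in\conv\Pi_A(x),\quad 0<t|y-x|<\lambda,$$
and $\pi_X(w)=x$.
\end{lem}

\begin{proof}
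Let $w$ have this form, so that $0<t<1$, and let $z\in X$. Since $|z-a|\ge|x-a|$ for $a\in\Pi_A(x)$, averaging gives $2\<z-x,y-x\>\le|z-x|^2$. Hence $|z-w|^2\ge|x-w|^2+(1-t)|z-x|^2$, and $x$ is the unique point of $X$ nearest to $w$.

Now let $d_A(x)=r$. There are vectors $u$ with $\<u,a-x\><0$ for all $a\in\Pi_A(x)$, and they are dense in the polar of the closed convex cone generated by $\Pi_A(x)-x$. For such $u$, upper semicontinuity gives $d_A(x+su)>r$ for small $s>0$. This proves the first claim. If $x$ is nearest in $X$ to a point $w$ with $0<d_X(w)<\lambda$, it also gives $\<u,w-x\>\le0$. By the bipolar theorem $w-x$ lies in the cone, so $w$ has the stated form.
\end{proof}

\begin{lem}\label{lem:loc}
Let $x_0\in\Omega_A$ and $r=d_A(x_0)$. There are a closed ball $B$ of radius $r'<r$ and an open set $W\ni x_0$ such that $d_{A'}=d_{A'\cap B}$ on $W$ for all $A'\in\K$ close to $A$. For $K\in\K$ with $K\subset B$ and for $s>r'$, Lemma~\ref{lem:reach} applies to $X_s(K)$ with $\lambda=\sqrt{s^2-r'^2}$.
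\end{lem}

\begin{proof}
Let $p\ne x_0$ be the point of $\conv\Pi_A(x_0)$ nearest to $x_0$. Then $|a-p|^2\le r^2-|p-x_0|^2$ for $a\in\Pi_A(x_0)$. So $\Pi_A(x_0)$ lies in the interior of a ball $B$ with center $p$ and radius $r'<r$, and the first claim follows by upper semicontinuity. If $d_K(x)=s$ and $y=\sum\alpha_ia_i$ is a convex combination of points of $\Pi_K(x)$, then
$$s^2-|x-y|^2=\sum\alpha_i|a_i-y|^2\le\sum\alpha_i|a_i-p|^2\le r'^2.\qedhere$$
\end{proof}

Thus, near each point of $\Omega_A\cap\{d_A=r\}$, the set $X_r(A)$ coincides with a set $X$ of positive reach. For $k\le d-1$ we define $C_k(A(r),\cdot)$ near that point as $(-1)^{d-1-k}C_k(X,\cdot)$. By locality this gives a signed Radon measure on $\Omega_A$, concentrated on $\{d_A=r\}$. Its positive, negative and total variations $C_k^+,C_k^-,C_k^{\var}$ are extended by zero outside $\Omega_A$. We write $C_k^{\var}(A(r))$ for the total mass, and likewise $C_k(A(r))$ when the variation is finite. Finally, $C_d(A(r),\cdot)$ is Lebesgue measure on $A(r)$.

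For regular $r$ this is the usual definition, as in \cite{RWZ25}, and $C_0(A(r))=\chi(A(r))$ by the Gauss-Bonnet theorem \cite{RZ03}. For $d\le3$ almost all radii are regular \cite{Fu85}. In any dimension, $2C_{d-1}(A(r),\cdot)$ is the surface measure for almost all $r$. This follows from the coarea formula, because $d_A$ is not differentiable at non-regular points outside $A$.

The measures $C_k(A(r),\cdot)$ are motion covariant and homogeneous of degree $k$. They are also \emph{local}: if $\Pi_A=\Pi_{A'}$ on an open set, then $C_k(A(r),\cdot)$ and $C_k(A'(r),\cdot)$ agree there.

\subsection*{Continuity and measurability}

\begin{lem}\label{lem:cont}
Let $k\le d-1$, $A_n\to A$ in $\K$, $r_n\to r>0$, and let $\varphi$ be continuous with compact support in $\Omega_A$. Then the support lies in $\Omega_{A_n}$ for large $n$, and
$$\int\varphi\,dC_k(A_n(r_n),\cdot)\to\int\varphi\,dC_k(A(r),\cdot).$$
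\end{lem}

\begin{proof}
The first claim holds since $\{(A,x):x\in\Omega_A\}$ is open. Near a point with $d_A\neq r$ the measures vanish for large $n$. By a partition of unity we may therefore assume that $\varphi$ is supported in a set $W$ as in Lemma~\ref{lem:loc}. Along subsequences, $K_n:=A_n\cap B$ converges to some $K\subset B$, and $d_K=d_A$ on $W$. The sets $X_{r_n}(K_n)$ have reach bounded below for large $n$. Limits of their points lie in $X_r(K)$. Each point of the dense subset $\{d_K>r\}$ of $X_r(K)$ belongs to them for large $n$. Hence their distance functions converge locally uniformly to that of $X_r(K)$, and Federer's theorem applies.
\end{proof}

Taking suprema over test functions, we see that for $k\le d-1$ the quantities $C_k^{\var}(A(r),G)$, with $G$ open, and $\int\psi\,dC_k^\pm(A(r),\cdot)$, with $\psi\ge0$ continuous, are lower semicontinuous in $(A,r)$. This provides the measurability needed below.

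\section{Random self-similar code tree fractals}\label{sec:model}

We use the model of \cite[Section~3]{RWZ25}. Let $\Sigma_*=\bigcup_{n\ge0}\Sigma_n$ be a random tree of words, where $\Sigma_n$ consists of the words of length $n$ and $\Sigma_0=\{\emptyset\}$. Each $\s\in\Sigma_*$ has children $\s1,\dots,\s N_\s$ and is labeled by contracting similarities $f_{\s1},\dots,f_{\s N_\s}$ of $\R^d$. We write $\T$ for the labeled tree and $\T^{[\s]}$ for the subtree rooted at $\s$. A superscript $[\s]$ means that an object is computed from $\T^{[\s]}$. Let $N:=N_\emptyset$, and let $r_i\in(0,1)$ be the ratio of $f_i$. We assume:
\begin{itemize}
\item[(M1)] $1\le N<\infty$ almost surely and $1<\E N<\infty$.
\item[(M2)] (Back path independence.) Conditionally on $i\le N$, the tree $\T^{[i]}$ is independent of $f_i$ and distributed like $\T$.
\item[(M3)] (Uniform strong open set condition.) There is a deterministic bounded open set $O$ such that almost surely the sets $f_i(O)$ are pairwise disjoint subsets of $O$, and $\P(F\cap O\ne\emptyset)>0$.
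\end{itemize}
Here
$$F:=\bigcap_{n\ge0}\bigcup_{\s\in\Sigma_n}\overline{O_\s},\qquad O_\s:=\bff_\s(O),\qquad \bff_{\s_1\dots\s_n}:=f_{\s_1}\circ f_{\s_1\s_2}\circ\dots\circ f_{\s_1\dots\s_n}.$$
Unlike in \cite{RWZ25}, the ratios need not be bounded away from $0$ or $1$. Let $\bfr_\s$ be the ratio of $\bff_\s$ and put $F_i:=f_i(F^{[i]})$. Then $F=\bigcup_{i\le N}F_i$ and $F_i\subset\overline{O_i}$.

Induction on $n$ in (M2) gives, for measurable $H\ge0$,
\begin{equation}\label{eq:branch}
\E\sum_{\s\in\Sigma_n}H(\bff_\s,\T^{[\s]})=\E\sum_{\s\in\Sigma_n}\overline H(\bff_\s),\qquad\text{where }\overline H(f):=\E H(f,\T).
\end{equation}
In particular $\E\sum_{\s\in\Sigma_n}\bfr_\s^s=(\E\sum_ir_i^s)^n$ for $s\ge0$. Define $D>0$, a probability measure $\mu$ on $(0,\infty)$ and its mean $\eta$ by
$$\E\sum_{i=1}^Nr_i^D=1,\qquad\mu:=\E\sum_{i=1}^Nr_i^D\,\delta_{|\ln r_i|},\qquad\eta:=\int s\,\mu(ds).$$
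All moments of $\mu$ are finite, since $\E N<\infty$ and $x^D|\ln x|^j$ is bounded on $(0,1)$. Taking $s=D+1$ above shows that $\max_{\s\in\Sigma_n}\bfr_\s\to0$ almost surely.

Fix $x_0\in O$ and let $g_1,g_2,\dots$ be independent similarities with law $\E\sum_ir_i^D\delta_{f_i}$. By \eqref{eq:branch}, $g_1\circ\dots\circ g_n$ has the law $\E\sum_{\s\in\Sigma_n}\bfr_\s^D\delta_{\bff_\s}$. The points $g_1\circ\dots\circ g_n(x_0)$ converge almost surely. We denote their laws by $\mathfrak m_n$ and the law of the limit by $\mathfrak m$. For deterministic $F$, $\mathfrak m$ is the normalized $D$-dimensional Hausdorff measure on $F$.

\section{Examples}\label{sec:ex}

The following deterministic examples satisfy (M1)--(M3). They show which conclusions cannot hold without further assumptions. The first adapts the mechanism known from the Cantor dust \cite{Wi11,RZ12} to a non-lattice set.

\begin{ex}[No essential limit in the plane]\label{ex:plane}
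Let $F$ be generated by the four homotheties of ratio $1/3$ centered at the corners of $[0,1]^2$ and the homothety of ratio $1/4$ centered at $(\frac12,\frac12)$. Then (M3) holds with $O=(0,1)^2$, and $\mu$ is non-lattice. If $S$ is the middle third Cantor set, then $F\cap\partial O\subset S^2\subset F$.

Let $J\subset[0,\frac19]$ be a gap of $S$. The corners of the rectangle $[\frac13,\frac23]\times\overline J$ lie in $F$, so its boundary lies in $F(\frac16)$. Its center $p$ satisfies $d_F(p)>\frac16$. Indeed, the only points of the five first-level squares within distance $\frac16$ of $p$ are $(\frac13,p_2)$ and $(\frac23,p_2)$, and these are not in $F$ because $p_2\notin S$. As there are infinitely many such gaps, the number of holes of $F(r)$ tends to infinity as $r\downarrow\frac16$.

The same happens as $r\downarrow3^{-n}/6$ for each $n$. This is because $F\cap[0,3^{-n}]^2=3^{-n}F$, while the rest of $F$ has distance at least $3^{-n}/2$ from $3^{-n}p$. The number of components of $F(r)$ is bounded for $r\ge3^{-n}/6$. Hence $C_0(F(r))\to-\infty$ as $r\downarrow3^{-n}/6$ through regular radii. So the first limit in \eqref{eq:limits} does not exist as a finite number.
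\end{ex}

\begin{ex}[No average limit for $k=0$, $d\ge4$]\label{ex:four}
Let $S\subset[0,1]$ be generated by $x\mapsto(x+j)/4$, $j\in\{0,1,3\}$, and let $H:=S^4\times\{0\}^{d-4}$. This set is generated by $81$ homotheties of ratio $1/4$, and (M3) holds with $O=(0,1)^4\times(-1,1)^{d-4}$. For each $j\ge1$ the set $S$ has $3^{j-1}$ gaps of length $4^{-j}$. Put $s_j:=16^{-j}/4$ and $M_n:=(3^n+1)/2$.

Nearest points in a product are found coordinatewise. So the square of a critical radius of $H$ is a sum of at most four numbers $s_j$, and there are only countably many critical radii. We claim that for $n\ge m\ge1$,
\begin{equation}\label{eq:chi}
C_0(H(r))=M_m^4-4\cdot3^{m-1}M_n^3\qquad\text{if }\ s_m+4s_{n+1}<r^2<s_m+s_n.
\end{equation}
These radii form an interval of length at least $c\,16^{-n}$, while $M_n^3\ge27^n/8$. Consequently $r\mapsto C_0(H(r))$ is not integrable in any neighborhood of any of the points $\sqrt{s_m}=4^{-m}/2$.

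To prove \eqref{eq:chi}, let $A\subset\R$ be finite and $A':=A^4\times\{0\}^{d-4}$. Let $e$ run through the singletons of $A$, with sign $\epsilon_e=1$, and through the pairs of consecutive points of $A$, with sign $\epsilon_e=-1$. The function $h_e(x):=\max_{a\in e}(x-a)^2$ is convex with minimum $|e|^2/4$. For any function $\Phi$ we have
$$\Phi(d_A(x)^2)=\sum_e\epsilon_e\Phi(h_e(x)),$$
since each point of $A$, except one point nearest to $x$, is the farther end of exactly one pair. Applying this in four coordinates writes $\1_{A'(r)}$ as a signed sum of indicators of the compact convex sets $\{\sum_{i\le4}h_{e_i}(x_i)+\sum_{i>4}x_i^2\le r^2\}$. Additivity of $\chi$ yields
$$\chi(A'(r))=\nu_A^{*4}([0,r^2]),\qquad\nu_A:=\delta_0+\sum_{J\text{ gap of }A}\big(\delta_0-\delta_{|J|^2/4}\big).$$

Now let $A\subset S$ contain the endpoints of all construction intervals of level $n+1$. Then $\nu_A=\nu_n+\nu'$, where
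$$\nu_n:=M_n\delta_0-\sum_{j\le n}3^{j-1}\delta_{s_j}$$
lives on $s_n\Z$, and $\nu'$ lives on $[0,s_{n+1}]$ and has total mass $0$. Let $r$ be as in \eqref{eq:chi}. Each of the intervals $q+[0,4s_{n+1}]$, $q\in s_n\Z$, $q\ge0$, lies either in $[0,r^2)$ or in $(r^2,\infty)$. Hence $r$ is regular for $A'$ and for $H$, and the terms of $\nu_A^{*4}$ containing $\nu'$ do not contribute. Thus $\chi(A'(r))=\nu_n^{*4}([0,s_m])$.

On $[0,s_m]$ we have $\nu_n=\nu''-3^{m-1}\delta_{s_m}$, where $\nu''$ lives on $[0,s_m/16]$, has total mass $M_m$, and has mass $M_n$ at $0$. Expanding the fourth power gives $M_m^4-4\cdot3^{m-1}M_n^3$. Letting $A\to S$ and using Lemma~\ref{lem:cont} proves \eqref{eq:chi}.
\end{ex}

\begin{ex}[No average limit for any $k\le d-4$]\label{ex:all}
Call $H\subset\R^n$ \emph{$j$-bad} if it is generated by homotheties of ratio $1/4$ satisfying (M3), has only countably many critical radii, and $r\mapsto C_j(H(r))$ is not locally integrable on $(0,\ep)$ for any $\ep>0$. Example~\ref{ex:four} gives a $0$-bad set in $\R^{d-k}$. To obtain a $k$-bad set in $\R^d$, it suffices to show that if $H$ is $j$-bad, then one of the sets $H_l:=H\times[0,l]$, $l=1,2$, is $(j+1)$-bad.

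Both sets are generated by homotheties of ratio $1/4$, with open set $O\times(0,l)$, and have the same critical radii as $H$. Let $r$ be regular, and let $w$ denote the last coordinate. By locality, $C_{j+1}(H_2(r),\cdot)$ agrees with $C_{j+1}(H_1(r),\cdot)$ on $\{w<1\}$, and with its translate by one unit on $\{w>1\}$. On $\{0<w<2\}$ the set $X_r(H_2)$ coincides with $X_r(H)\times\R$. By \eqref{eq:steiner}, $C_{j+1}(X\times\R,\cdot)=C_j(X,\cdot)\otimes\cL^1$. Therefore
$$C_{j+1}(H_2(r))-C_{j+1}(H_1(r))=C_{j+1}\big(H_2(r),\{\tfrac12<w\le\tfrac32\}\big)=C_j(H(r)),$$
and the claim follows.
\end{ex}

\section{Statement of the main results}\label{sec:main}

We begin with the geometric estimate, which does not involve self-similarity.

\begin{thm}\label{thm:ineq}
There is a constant $c_d$, depending only on $d$, such that \eqref{eq:ineq} holds for all $k$ with $\max\{0,d-3\}\le k\le d-1$, all $A\in\K$, all open sets $G\subset\R^d$ and all $b>0$.
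\end{thm}

For example, $\int_0^br^2|\chi(A(r))|\,dr\le c_3\cL^3(A(b))$ for every compact $A\subset\R^3$. For the limit theorem we only need the following weaker property of $F$.
\begin{itemize}
\item[(B$_k$)] There is a constant $c$ such that almost surely, for all $b>0$ and all open $G$,
$$\int_{b/2}^br^{d-1-k}\,C_k^{\var}(F(r),G)\,dr\le c\,\cL^d\big(F(2b)\cap G(b)\big).$$
\end{itemize}
It is trivial for $k=d$, and by Theorem~\ref{thm:ineq} it holds for all $k\ge d-3$. Fix any $R>0$ and set
$$R_k(r):=\1_{(0,R]}(r)\,\E C_k(F(r))-\E\sum_{i=1}^N\1_{(0,Rr_i]}(r)\,C_k(F_i(r)).$$

\begin{thm}\label{thm:main}
Let $F\subset\R^d$ satisfy {\rm(M1)--(M3)} and let $k\in\{0,\dots,d\}$. If $k\le d-4$, assume {\rm(B$_k$)}. Then $\E C_k^{\var}(F(r))$ is locally integrable on $(0,\infty)$, the function $R_k$ is defined almost everywhere, and the integral
$$\overline C_k:=\frac1\eta\int_0^Rr^{D-k-1}R_k(r)\,dr$$
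converges absolutely. Moreover:
\begin{itemize}
\item[\rm(I)] If $\mu$ is non-lattice, then
$$\lim_{\ep\to0}\int_\ep^{2\ep}\big|r^{D-k}\,\E C_k(F(r))-\overline C_k\big|\,\frac{dr}r=0.$$
\item[\rm(II)] If $\mu$ is lattice with span $h$, then for almost all $\ep>0$, with $\ep_n:=\ep e^{-nh}$,
$$\lim_{n\to\infty}\ep_n^{D-k}\,\E C_k(F(\ep_n))=\frac h\eta\sum_{m\in\Z}\ep_m^{D-k}R_k(\ep_m).$$
\item[\rm(III)] In both cases, as $\delta\to0$,
$$\frac1{|\ln\delta|}\int_\delta^1r^{D-k}\,\E C_k(F(r))\,\frac{dr}r=\overline C_k+O\Big(\frac1{|\ln\delta|}\Big).$$
\end{itemize}
\end{thm}

\begin{rem}
The theorem is optimal in two respects. By Example~\ref{ex:all}, for each pair $(d,k)$ with $k\le d-4$ there is a self-similar set satisfying (i) for which the integral in (III) does not converge for any small $\delta$. So the extra assumption for these orders cannot be dropped, and Theorem~\ref{thm:ineq} does not extend to them. By Example~\ref{ex:plane}, the convergence in (I) cannot be improved to an essential limit, even for $d=2$. Under (i) and (ii) the essential limit does exist \cite{RWZ25}.
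\end{rem}

\begin{rem}
In the setting of \cite{RWZ25}, conditions (i) and (ii) imply (B$_k$). Hence (II) and (III) extend the corresponding assertions there for all $k$. Indeed, the proof of \cite[Lemma~6.1]{RWZ25} bounds $C_k^{\var}(F(r),O_\s(r))$ by $cr^k$ for cells of size about $r$. A ball of radius $r$ meets boundedly many of these sets, so it carries variation at most $cr^k$. Now take a maximal $b/2$-separated subset of $F(b)\cap G$. The balls of radius $b/2$ around its points cover $F(b)\cap G$, and the open balls of radius $b/4$ are disjoint subsets of $F(2b)\cap G(b)$. This gives (B$_k$). Note also that the factor $h$ in (II), which comes from the lattice renewal theorem, is missing in the formula printed in \cite{RWZ25}.
\end{rem}

The curvature measures themselves converge as well.

\begin{thm}\label{thm:local}
Under the assumptions of Theorem~\ref{thm:main}, for every continuous $\varphi:\R^d\to\R$,
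$$\lim_{\delta\to0}\frac1{|\ln\delta|}\int_\delta^1r^{D-k}\Big(\E\int\varphi\,dC_k(F(r),\cdot)\Big)\frac{dr}r=\overline C_k\int\varphi\,d\mathfrak m.$$
\end{thm}

For deterministic systems the open set condition implies the strong one \cite{Sc94}. Hence every self-similar set in $\R^2$ or $\R^3$ with the open set condition has average fractal curvatures and fractal curvature measures of all orders. In \cite{WZ13} and \cite{RZ12} this was shown under a curvature bound and an integrability condition, respectively.

\section{Proofs}\label{sec:proofs}

We first prove the two limit theorems from (B$_k$). The proof of Theorem~\ref{thm:ineq}, which is independent of them, comes last.

Property (B$_k$) is invariant under similarities, so by (M2) it holds almost surely for each $F_i$, with the same constant. Taking $G=\R^d$ and using $F,F_i\subset\overline O$ and $\E N<\infty$, we see that $\E C_k^{\var}(F(r))$ and $\E\sum_iC_k^{\var}(F_i(r))$ are locally integrable on $(0,\infty)$. Hence, almost surely for almost all $r$, we can define finite signed measures
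\begin{equation}\label{eq:xi}
\Gamma(r):=\1_{(0,R]}(r)\,C_k(F(r),\cdot),\qquad
\xi(r):=\Gamma(r)-\sum_{i=1}^Nr_i^k\,(f_i)_*\Gamma^{[i]}(r/r_i).
\end{equation}
By covariance and homogeneity, the $i$-th summand equals $\1_{(0,Rr_i]}(r)\,C_k(F_i(r),\cdot)$. So $R_k(r)$ is the expected total mass of $\xi(r)$. We write $\|\cdot\|$ for the total variation norm. The next lemma replaces the pointwise estimate \cite[Lemma~6.1]{RWZ25} and is proved later.

\begin{lem}\label{lem:xi}
There are $\gamma>0$ and $c$ such that, for $0<b\le R$,
$$\E\int_{b/2}^br^{D-k-1}\|\xi(r)\|\,dr\le c\,b^\gamma.$$
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $t\in\R$ and $r=Re^{-t}$ put
$$Z(t):=r^{D-k}\,\E\,\Gamma(r)(\R^d),\qquad z(t):=r^{D-k}R_k(r).$$
Both functions are locally integrable and vanish for $t<0$. Lemma~\ref{lem:xi} gives $\int(1+t)|z(t)|\,dt<\infty$, and $\overline C_k=\eta^{-1}\int z$. From \eqref{eq:xi} and \eqref{eq:branch}, applied to positive and negative variations separately, we get $Z=\mu*Z+z$ almost everywhere. We iterate this equation and note that
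$$\int_0^T|\mu^{*n}*Z|\le\mu^{*n}([0,T])\int_0^T|Z|\to0\qquad(n\to\infty).$$
Thus $Z=U*z$ almost everywhere, where $U:=\sum_{n\ge0}\mu^{*n}$. Since $\mu$ has a finite second moment, Lorden's inequality \cite{Lo70} gives
\begin{equation}\label{eq:lorden}
\sup_{t\ge0}\big|U([0,t])-t/\eta\big|<\infty.
\end{equation}
In particular $u:=\sup_{t\in\R}U([t,t+1])$ is finite.

(I) By Fubini's theorem, $\int_T^{T+1}|U*g|\le u\|g\|_1$ for $g\in L^1(\R)$. If $g$ is continuous with compact support, then $U*g(t)\to\eta^{-1}\int g$ by the renewal theorem \cite[XI.1]{Fe71}. Hence
$$\limsup_{T\to\infty}\int_T^{T+1}|Z(t)-\overline C_k|\,dt\le(u+\eta^{-1})\|z-g\|_1,$$
and the right side can be made arbitrarily small.

(II) Here $U=\sum_{n\ge0}u_n\delta_{nh}$ with $u_n\to h/\eta$, see \cite[XI.1]{Fe71}. For almost all $s$ we have $\sum_{m\in\Z}|z(s+mh)|<\infty$ and $Z(s+nh)=\sum_{m\le n}u_{n-m}z(s+mh)$ for all $n$. Dominated convergence gives the claim.

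(III) By \eqref{eq:lorden},
$$\int_0^TZ(t)\,dt=\int_0^Tz(s)\,U([0,T-s])\,ds=\frac1\eta\int_0^T(T-s)z(s)\,ds+O(1).$$
This equals $T\,\overline C_k+O(1)$, because $\int s|z(s)|\,ds<\infty$. Now take $T=\ln(R/\delta)$. The radii between $R$ and $1$ contribute a constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
All the measures live on a fixed compact set, so we may assume that $\varphi$ is bounded and uniformly continuous, with modulus of continuity $w$. With $r=Re^{-t}$ put
$$Z_\varphi(t):=r^{D-k}\,\E\!\int\!\varphi\,d\Gamma(r),\quad\hat Z(t):=r^{D-k}\,\E\|\Gamma(r)\|,\quad\hat z(t):=r^{D-k}\,\E\|\xi(r)\|.$$
Then $\hat z\in L^1$ and $\hat Z\le\mu*\hat Z+\hat z$. As above, $\hat Z\le U*\hat z$, so $\int_0^T\hat Z\le c(1+T)$. Iterating \eqref{eq:xi} gives
$$\Gamma(r)=\sum_{\s\in\Sigma_n}\bfr_\s^k(\bff_\s)_*\Gamma^{[\s]}(r/\bfr_\s)+\sum_{j<n}\sum_{\tau\in\Sigma_j}\bfr_\tau^k(\bff_\tau)_*\xi^{[\tau]}(r/\bfr_\tau).$$
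The $\s$-th term of the first sum lives on $\bff_\s(\overline O(R))$, where $|\varphi-\varphi(\bff_\s(x_0))|\le w(c\bfr_\s)$. By \eqref{eq:branch}, for almost all $t$,
\begin{multline*}
\Big|Z_\varphi(t)-\E\sum_{\s\in\Sigma_n}\bfr_\s^D\varphi(\bff_\s(x_0))\,Z(t-|\ln\bfr_\s|)\Big|\\
\le\E\sum_{\s\in\Sigma_n}\bfr_\s^D\,w(c\bfr_\s)\,\hat Z(t-|\ln\bfr_\s|)+\|\varphi\|_\infty\sum_{j<n}\mu^{*j}*\hat z(t).
\end{multline*}
The last term is integrable over $\R$. Averaging over $[0,T]$ and using (III) with dominated convergence, we get
$$\limsup_{T\to\infty}\Big|\frac1T\int_0^TZ_\varphi-\overline C_k\int\varphi\,d\mathfrak m_n\Big|\le c\,\E\sum_{\s\in\Sigma_n}\bfr_\s^D\,w(c\bfr_\s).$$
As $n\to\infty$, the right side tends to $0$, since the ratio of $g_1\circ\dots\circ g_n$ tends to $0$ almost surely. Also $\mathfrak m_n\to\mathfrak m$ weakly. This proves the claim.
\end{proof}

For Lemma~\ref{lem:xi} we need a volume estimate near $\partial O$. It plays the role of the bound on the number of boundary codes in \cite{RWZ25}.

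\begin{lem}\label{lem:bd}
There are $\gamma\in(0,D)$ and $c$ such that, for all $b>0$,
$$\E\,\cL^d\big(F(b)\cap O^c(b)\big)\le c\,(b^{d-D+\gamma}+b^d).$$
\end{lem}

\begin{proof}
The case $b\ge1$ is trivial, so let $b<1$. Call a similarity $f$ with $f(O)\subset O$ and ratio $r_f$ \emph{marginal} if $\dist(f(O),O^c)\le2r_f$. Let $f,g$ be similarities mapping $O$ into $O$. Then
$$\dist(f(g(O)),O^c)\ge\max\{\dist(f(O),O^c),\ r_f\dist(g(O),O^c)\}.$$
So if $f\circ g$ is marginal, then $f$ and $g$ are marginal. By \eqref{eq:branch}, the numbers
$$a_n(s):=\E\sum_{\tau\in\Sigma_n}\bfr_\tau^s\,\1\{\bff_\tau\text{ is marginal}\}\le(\E N)^n,\qquad s\ge0,$$
therefore satisfy $a_{n+m}(s)\le a_n(s)a_m(s)$.

On the event $F\cap O\neq\emptyset$, a sufficiently small cell containing a point of $F\cap O$ in its closure is given by a non-marginal map. By (M3), $a_n(D)<1$ for some $n$. By dominated convergence, $a_n(s)<1$ for some $s=D-\gamma\in(0,D)$. Consequently $\sum_na_n(s)<\infty$.

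The set $F$ is covered by the cells $\overline{O_{\tau i}}$ with $\bfr_{\tau i}\le b<\bfr_\tau$. The $b$-parallel set of such a cell has volume at most $cb^d$. If it meets $O^c(b)$, then $\bff_\tau$ is marginal. Hence
$$\cL^d\big(F(b)\cap O^c(b)\big)\le cb^d\sum_{\tau\in\Sigma_*}(\bfr_\tau/b)^s\,N_\tau\,\1\{\bff_\tau\text{ is marginal}\}.$$
By \eqref{eq:branch}, the right side has expectation $cb^{d-s}\,\E N\sum_na_n(s)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:xi}]
Fix $b\le R$ and a realization, and consider the open set
$$G:=\bigcup_{i\ne j}\{d_{F_i}<2b\}\cap\{d_{F_j}<2b\}.$$
The sets $F_i(b)\setminus G$ are disjoint, their union is $F(b)\setminus G$, and $\Pi_F=\Pi_{F_i}$ in a neighborhood of $F_i(b)\setminus G$. By locality, for $r\le b$ the measures $C_k(F(r),\cdot)$ and $\sum_iC_k(F_i(r),\cdot)$ agree outside $G$. Thus
$$\|\xi(r)\|\le C_k^{\var}(F(r),G)+\sum_iC_k^{\var}(F_i(r),G)+\sum_{i:\,Rr_i<b}C_k^{\var}(F_i(r)).$$

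For any $i$, each point of $G(b)$ is within distance $3b$ of some $F_j$ with $j\ne i$, and $F_j\subset\overline{O_j}\subset O_i^c$. Therefore $F_i(2b)\cap G(b)\subset F_i(3b)\cap O_i^c(3b)$. Moreover, $\cL^d(F_i(2b))\le cb^d$ if $Rr_i<b$. Applying (B$_k$) to $F$ and to each $F_i$, and rescaling, we obtain
$$\int_{b/2}^br^{d-1-k}\|\xi(r)\|\,dr\le c\sum_ir_i^d\,\cL^d\big(F^{[i]}(3b/r_i)\cap O^c(3b/r_i)\big)+cNb^d.$$
By \eqref{eq:branch} and Lemma~\ref{lem:bd}, the expectation of the right side is at most
$$c\,\E\sum_i\big(r_i^{D-\gamma}b^{d-D+\gamma}+b^d\big)\le c\,b^{d-D+\gamma}.$$
Multiplying by $b^{D-d}$ gives the assertion.
\end{proof}

It remains to prove Theorem~\ref{thm:ineq}. We start with a finite set $A$ and its Voronoi decomposition. For $P\subset A$ let $V_P:=\{x:\Pi_A(x)=P\}$, and consider only those $P$ with $V_P\ne\emptyset$. Put $Q_P:=\conv P$ and $m=m_P:=\dim Q_P$. The set $P$ lies on a sphere in $\aff P$, with center $o_P$ and radius $q_P$, say. The set $V_P$ is relatively open in the $(d-m)$-dimensional plane through $o_P$ orthogonal to $\aff P$. For $x\in V_P$ and $y\in Q_P$, writing $\rho:=|x-o_P|$, we have
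\begin{equation}\label{eq:pyth}
d_A(x)^2=\rho^2+q_P^2,\qquad|x-y|^2=\rho^2+|y-o_P|^2\le d_A(x)^2.
\end{equation}

Let $r>0$ differ from all the finitely many $q_P$. If $S_P(r):=V_P\cap\{d_A=r\}$ is nonempty, then $m\le d-1$, and $S_P(r)$ is an open part of a $(d-1-m)$-sphere of radius $\rho=\sqrt{r^2-q_P^2}>0$. The sums in the next lemma run over these $P$.

\begin{lem}\label{lem:finite}
For such $r$, all $k\le d-1$ and all Borel sets $E$,
$$C_k(A(r),E)=\sum_P\frac{(-1)^m\binom{d-1-m}k}{(d-k)\,\omega_{d-k}}\int_{S_P(r)\cap E}\int_{Q_P}\frac{\rho}{|x-y|^{d-k}}\,\cH^m(dy)\,\cH^{d-1-m}(dx).$$
\end{lem}

\begin{proof}
By \eqref{eq:pyth}, Lemma~\ref{lem:reach} applies to $X=X_r(A)$ with $\lambda$ the smallest of the radii $\rho$. For $\ep<\lambda$, the set on the left of \eqref{eq:steiner} consists of the points
$$w=o_P+(1-t)(x-o_P)+t(y-o_P),$$
where $x\in S_P(r)\cap E$, $y\in Q_P$ and $0<t\le\ep/|x-y|$. This representation is unique, since $x=\pi_X(w)$ determines $P$, and $x\notin\aff P$. The last two summands lie in orthogonal subspaces. Using polar coordinates in the first of them, we find the Jacobian $\rho(1-t)^{d-1-m}t^m$. So the volume is
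$$\sum_P\int_{S_P(r)\cap E}\int_{Q_P}\rho\int_0^{\ep/|x-y|}(1-t)^{d-1-m}t^m\,dt\,\cH^m(dy)\,\cH^{d-1-m}(dx).$$
The coefficient of $t^{d-1-k}$ in the integrand is $(-1)^{d-1-k-m}\binom{d-1-m}k$. Now compare the coefficients of $\ep^{d-k}$ with \eqref{eq:steiner} and multiply by $(-1)^{d-1-k}$.
\end{proof}

The following estimate is the only place where $k\ge d-3$ is used. For $k=d-3$ the kernel is unbounded as $\rho\to0$. However, a polytope with vertices on a sphere can come close to the center only if it is long in some direction, and integration in that direction removes the singularity.

\begin{lem}\label{lem:kernel}
If $d-3\le k\le d-1$ and $x\in S_P(r)$, then
$$\int_{Q_P}\frac{\rho^2}{|x-y|^{d-k}}\,\cH^m(dy)\le4d\,r^{k+2-d}\,\cH^m(Q_P).$$
\end{lem}

\begin{proof}
Since $\rho\le|x-y|\le r$, the integrand is at most $|x-y|^{k+2-d}$. For $k\ge d-2$ this is at most $r^{k+2-d}$, and we are done.

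Let $k=d-3$ and $\ell:=|Q_P|$. If $\ell\le r/2$, then $|x-y|\ge r/2$ on $Q_P$, so the integrand is at most $2/r$. If $\ell>r/2$, then $m\ge1$. Let $e$ be the direction of a segment of length $\ell$ in $Q_P$, and put $Q^t:=\{y\in Q_P:\<y-o_P,e\>=t\}$. The polytope $Q_P$ lies between the hyperplanes orthogonal to $e$ through the ends of this segment. It contains the two pyramids with base $Q^t$ and apexes at these ends. Hence $\ell\,\cH^{m-1}(Q^t)\le m\,\cH^m(Q_P)$ for all $t$. By \eqref{eq:pyth}, $|x-y|^2\ge\rho^2+t^2$ on $Q^t$. So the integral is at most
$$\frac{m\,\cH^m(Q_P)}\ell\int_\R\frac{\rho^2\,dt}{(\rho^2+t^2)^{3/2}}=\frac{2m}\ell\,\cH^m(Q_P)\le\frac{4d}r\,\cH^m(Q_P).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
First let $A$ be finite. By Lemmas~\ref{lem:finite} and \ref{lem:kernel}, for all but finitely many $r$,
$$r^{d-1-k}C_k^{\var}(A(r),G)\le c\sum_P\cH^m(Q_P)\,\frac r\rho\,\cH^{d-1-m}(S_P(r)\cap G),$$
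where $c$ depends only on $d$. Since $r\,dr=\rho\,d\rho$, integration in polar coordinates in $V_P$ gives
\begin{equation}\label{eq:sum}
\int_0^br^{d-1-k}C_k^{\var}(A(r),G)\,dr\le c\sum_P\cH^m(Q_P)\,\cH^{d-m}\big(V_P\cap G\cap A(b)\big).
\end{equation}
By orthogonality, the $P$-th summand is $2^d$ times the volume of the set of midpoints
$$Y_P:=\big\{\tfrac12(x+y):x\in V_P\cap G\cap A(b),\ y\in Q_P\big\}.$$

These sets are pairwise disjoint. Indeed, for $a\in\Pi_A(x)$ and $a'\in\Pi_A(x')$, adding $|x-a|^2\le|x-a'|^2$ and $|x'-a'|^2\le|x'-a|^2$ gives $\<x-x',a-a'\>\ge0$. Hence $\<x-x',y-y'\>\ge0$ for all $y\in\conv\Pi_A(x)$ and $y'\in\conv\Pi_A(x')$. So $x+y=x'+y'$ forces $x=x'$, and $x$ determines $P$.

Moreover, $Y_P\subset A(b)\cap G(b)$. The midpoint $v$ of $x$ and $y$ satisfies $|v-x|\le b/2$. Choosing $a\in P$ with $\<y-x,a-x\>\ge|y-x|^2$, we also get
$$|v-a|^2=|x-a|^2-\<y-x,a-x\>+\tfrac14|y-x|^2\le b^2.$$
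Thus the sum in \eqref{eq:sum} is at most $2^d\cL^d(A(b)\cap G(b))$. This proves \eqref{eq:ineq} for finite sets.

For general $A\in\K$ choose finite sets $A_n\subset A$ with $A_n\to A$. By Lemma~\ref{lem:cont},
$$C_k^{\var}(A(r),G)\le\liminf_{n\to\infty}C_k^{\var}(A_n(r),G)\qquad\text{for every }r>0.$$
Since $A_n(b)\subset A(b)$, Fatou's lemma completes the proof.
\end{proof}

\end{document}
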